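\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,xcolor,hyperref}

\newcommand{\T}{\mathtt{T}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\ad}{\mathtt{a}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Bool}{\operatorname{Bool}}
\newcommand{\body}{\operatorname{body}}
\newcommand{\Logic}{\ensuremath{\mathrm{PDL}_{\mathrm{REwLA+}}}}
\newcommand{\pcase}[1]{\par\noindent{\setlength{\fboxsep}{1pt}%
  \colorbox{black!10}{\textsf{#1}}}~}

\begin{document}
\title{A Short Completeness Proof for the Dynamic Logic of Regular
Expressions with Lookahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Completeness Proof for the PDL of REwLA}
\institute{}
\maketitle

\begin{abstract}
We revisit Nakamura's propositional dynamic logic (PDL) for \emph{regular
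expressions with lookahead} and give a short, self-contained proof that its
Hilbert system is complete on finite linear orders.
One structural induction places each formula in a finite Boolean algebra whose
generators look at most one step ahead, at members of the same algebra.
One application of L\"ob's axiom then derives the strongest valid formula of
that algebra.
The proof needs no auxiliary logic, canonical model, or truth lemma, and it
never uses the induction axiom of PDL.
A small change yields the completeness theorem on strings.
\end{abstract}

\section{Introduction}\label{sec:intro}
\emph{Regular expressions with lookahead} (REwLA) \cite{Morihata} can inspect
the remaining input without consuming it.
For instance, \verb#(?!a)b# matches \verb#b#, provided that \verb#a# does not
match at the same position.
This expression is equivalent to \verb#b# when \verb#a# and \verb#b# are
distinct characters, but not when they stand for arbitrary expressions.
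The laws that survive every substitution are described by a relational
semantics on finite linear orders.
Nakamura \cite{Nakamura} expressed them in \Logic, an extension of
\emph{propositional dynamic logic} (PDL) \cite{FL,HKT}, and gave a sound and
complete Hilbert system for this logic.

The completeness proof in \cite{Nakamura}, the only one we know of, has two
layers.
The first, inspired by Brunet \cite{Brunet}, translates formulas into an
identity-free PDL with its own axioms, and translates derivations back.
The second proves that logic complete in the style of Kozen and Parikh
\cite{KP}: it orders the atoms of a Fischer--Ladner closure using L\"ob's
axiom, builds a canonical model on them, and establishes a three-part truth
lemma.
One may ask how much of this apparatus the theorem requires.

\subsubsection*{Contributions}
We prove the main theorem of \cite{Nakamura}, for the same language and the
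same axioms, without either layer (Thm.~\ref{thm:main}).
Given a valid formula $\varphi$, we take the conjunction $\gamma$ of all valid
clauses over a suitable finite set, and derive
\[
  \gamma \to \varphi \qquad\text{and}\qquad \Box\gamma \to \gamma,
\]
where $\Box$ is a modality obeying L\"ob's axiom.
That axiom turns the second implication into $\gamma$, and $\varphi$ follows.
The only model we construct consists of given models below a new root.
Formulas keep their truth values in the given models, so no truth lemma is
needed.
The argument also shows that the induction axiom of PDL is redundant
(Cor.~\ref{cor:ind}), and it adapts to strings (Thm.~\ref{thm:st}).
It relies on no earlier completeness theorem and on no lemma of
\cite{Nakamura}.

The closest precedent is the proof by ten Cate and Fontaine \cite{tCF} for the
modal $\mu$-calculus on finite trees, and the overall strategy is theirs:
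having a type realized in a finite tree passes from the successors of a point
to the point, so a well-foundedness axiom makes it hold everywhere.
L\"ob's axiom was used for finite trees already in \cite{BM,BMR}, and
Ro\c{s}u \cite{Rosu} used the corresponding rule on finite traces.
Our Lem.~\ref{lem:root} is the textbook argument for the modal disjunction
property (see, \textit{e.g.}, \cite{CZ}); for completeness via normal forms,
\textit{cf.}\ Fine \cite{Fine}.
Our finite set is a variant of the Fischer--Ladner closure \cite{FL,HKT}.
The equivalences behind it (Lem.~\ref{lem:table}) adapt Nakamura's
decomposition of terms \cite[Def.~5.1]{Nakamura} and the automata that serve
there for the complexity bounds.
What we add is the observation that these equivalences already supply a finite
set on which the argument with clauses works, inside the original system.

\subsubsection*{Organization}
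\S\ref{sec:prelim} fixes the syntax and semantics, and \S\ref{sec:system}
states the axioms and the theorem.
In \S\ref{sec:reduction}, we deduce the theorem from the existence of
\emph{closed sets}, which we construct in \S\ref{sec:closed}.
Strings are treated in \S\ref{sec:strings}, and \S\ref{sec:conclusion}
concludes.

\section{Preliminaries}\label{sec:prelim}
Let $a,b$ range over \emph{term variables} and $p$ over \emph{formula
variables}. The formulas and terms of \Logic\ are:
\begin{align*}
  \varphi,\psi,\rho &\;::=\; p \mid \F \mid \varphi\to\psi \mid [t]\varphi
     \tag{formulas}\\
  t,s,u &\;::=\; a \mid su \mid s+u \mid s^{+} \mid s^{\ad} \mid s^{=}
     \mid s^{\ne} \mid \rho? \tag{terms}
\end{align*}
Our $s^{=}$ and $s^{\ne}$ are the $s^{\cap_{1}}$ and $s^{\cap_{\overline{1}}}$
of \cite{Nakamura}.
The connectives $\lnot,\land,\lor,\leftrightarrow,\T$ are the usual
abbreviations, with $\bigwedge\emptyset=\T$ and $\bigvee\emptyset=\F$. We put
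\[
  \langle t\rangle\varphi := \lnot[t]\lnot\varphi,
  \qquad \ell(t) := \langle t^{=}\rangle\T .
\]

A \emph{model} $\A$ is a non-empty finite linear order $(X,\le)$ with a set
$p^{\A}\subseteq X$ for each $p$ and a relation $a^{\A}\subseteq{\le}$ for each
$a$. The pairs in $a^{\A}$ are its \emph{$a$-edges}.
Formulas denote subsets of $X$, and terms denote subrelations of $\le$.
The connectives are classical, and $[t]\varphi$ holds at $x$ when $\varphi$
holds at all $y$ with $(x,y)\in\llbracket t\rrbracket$.
The terms $su$, $s+u$, and $s^{+}$ denote composition, union, and transitive
closure, and
\begin{align*}
  \llbracket s^{=}\rrbracket &:= \{(x,y)\in\llbracket s\rrbracket \mid x=y\}, &
  \llbracket s^{\ad}\rrbracket &:=
     \{(x,x)\mid x\text{ has no $s$-successor}\},\\
  \llbracket s^{\ne}\rrbracket &:=
     \{(x,y)\in\llbracket s\rrbracket \mid x\ne y\}, &
  \llbracket \rho?\rrbracket &:= \{(x,x)\mid x\in\llbracket\rho\rrbracket\}.
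\end{align*}
Thus $s^{\ad}$ is negative lookahead, and $\ell(t)$ says that the current point
has a $t$-loop.
We write $\Lin$ for the class of all models
($\mathsf{GREL}_{\le_{\text{fin-lin}}}$ in \cite{Nakamura}).
A formula $\varphi$ is \emph{valid}, $\Lin\models\varphi$, if it holds at every
point of every model.
PDL is the fragment without $s^{\ad}$, $s^{=}$, and $s^{\ne}$.

The semantics is \emph{local}: if no edge leaves a set $Y\subseteq X$, then
restricting the model to $Y$ changes neither the formulas true at a point
$x\in Y$ nor the $t$-successors of $x$.
This is immediate by induction, since each semantic clause at $x$ refers only
to $x$ and to points reachable from $x$, and never to the order.

\section{The Hilbert System for \texorpdfstring{\Logic}{PDL of REwLA+}}
\label{sec:system}
Fig.~\ref{fig:axioms} is the system of \cite[Fig.~2]{Nakamura}, arranged as a
table; $\vdash$ denotes derivability in it.

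\begin{figure}[t]
\hrule\medskip
\noindent\textbf{Rules}:
(MP) from $\varphi$ and $\varphi\to\psi$ infer $\psi$;\quad
(Nec) from $\varphi$ infer $[t]\varphi$.

\medskip\noindent\textbf{Axioms}:
(PDL) every substitution instance of a PDL formula that holds in all Kripke
structures, and the following.
\[
  \text{($\ad$)}\ \ t^{\ad}\approx([t]\F)? \qquad
  \text{(Loop)}\ \ t^{=}\approx\ell(t)? \qquad
  \text{(Split)}\ \ t\approx t^{=}+t^{\ne}
\]
\[
\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{8pt}
\begin{array}{c|c|c}
  t & t^{=}\approx{} & t^{\ne}\approx{}\\ \hline
  su & s^{=}u^{=} & s^{\ne}u^{=}+s^{=}u^{\ne}+s^{\ne}u^{\ne}\\
  s+u & s^{=}+u^{=} & s^{\ne}+u^{\ne}\\
  s^{+} & s^{=} & (s^{\ne})^{+}\\
  s^{\ad} & s^{\ad} & \emptyset\\
  s^{=} & s^{=} & \emptyset\\
  s^{\ne} & \emptyset & s^{\ne}\\
  \rho? & \rho? & \emptyset
\end{array}
\]
\[
  \text{(L\"ob)}\quad
  [(t^{\ne})^{+}]\bigl([(t^{\ne})^{+}]\varphi\to\varphi\bigr)
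     \to[(t^{\ne})^{+}]\varphi
\]
\hrule
\caption{Nakamura's system. Here $t\approx t'$ stands for the scheme
$[t]\varphi\leftrightarrow[t']\varphi$, and $t\approx\emptyset$ for the scheme
$[t]\varphi\leftrightarrow\T$.}
\label{fig:axioms}
\end{figure}

\begin{theorem}[Main theorem; {\cite[Thm.~3.3]{Nakamura}}]\label{thm:main}
Every \Logic\ formula $\varphi$ satisfies
\[
  \Lin\models\varphi \quad\iff\quad {}\vdash\varphi .
\]
\end{theorem}
Soundness ($\Longleftarrow$) is a routine check, carried out in
\S\ref{app:sound}. Completeness ($\Longrightarrow$) takes two steps:
\begin{enumerate}
  \item A valid Boolean combination of members of a closed set is derivable.
        (\S\ref{sec:reduction})
  \item Every formula is provably equivalent to a Boolean combination of
        members of some closed set. (\S\ref{sec:closed})
\end{enumerate}

We write $\varphi\equiv\psi$ for $\vdash\varphi\leftrightarrow\psi$.
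From (PDL) we need only the propositional tautologies and the following
\emph{basic laws}, which we use freely:
\begin{gather*}
  [t](\varphi\to\psi)\to([t]\varphi\to[t]\psi), \qquad
  [t^{+}]\varphi\leftrightarrow[t](\varphi\land[t^{+}]\varphi),\\
  [su]\varphi\leftrightarrow[s][u]\varphi, \qquad
  [s+u]\varphi\leftrightarrow[s]\varphi\land[u]\varphi, \qquad
  [\rho?]\varphi\leftrightarrow(\rho\to\varphi).
\end{gather*}
By the first law and (Nec), each $[t]$ is a normal modality. In particular, it
respects $\equiv$ and commutes with finite conjunctions.

\section{Completeness from Closed Sets}\label{sec:reduction}
For a set $\Gamma$ of formulas, let $\Bool(\Gamma)$ be the least set that
contains $\Gamma\cup\{\F\}$ and is closed under $\to$ and $\equiv$.
It consists of the formulas provably equivalent to Boolean combinations of
members of $\Gamma$.

\begin{definition}\label{def:closed}
The \emph{elementary} formulas are those of the forms $p$, $\ell(a)$, and
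$[a^{\ne}]\beta$, where $\beta$ is any formula. Let
$\body(\Gamma):=\{\beta\mid[a^{\ne}]\beta\in\Gamma\text{ for some }a\}$.
A finite set $\Gamma$ of elementary formulas is \emph{closed} if
$\body(\Gamma)\subseteq\Bool(\Gamma)$.
\end{definition}

\begin{proposition}[\S\ref{sec:closed}]\label{prop:closed}
Every formula belongs to $\Bool(\Gamma)$ for some closed set $\Gamma$.
\end{proposition}

Fix a closed set $\Gamma$. For $\Delta\subseteq\Gamma$ and a term variable $a$,
put
\[
  \kappa_{\Delta}:=\bigwedge\Delta\to\bigvee(\Gamma\setminus\Delta),
  \qquad
  \Delta_{a}:=\bigwedge\{\beta\mid[a^{\ne}]\beta\in\Delta\}.
\]
We call $\kappa_{\Delta}$ a \emph{clause}. It fails at a point exactly when
$\Delta$ is the set of members of $\Gamma$ true there.
By normality, $\vdash\bigwedge\Delta\to[a^{\ne}]\Delta_{a}$.

\begin{lemma}[Adding a root]\label{lem:root}
If $\kappa_{\Delta}$ is valid, then $\Delta_{a}\to\beta$ is valid for some
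$[a^{\ne}]\beta\in\Gamma\setminus\Delta$.
\end{lemma}
\begin{proof}
Let $[a_1^{\ne}]\beta_1,\dots,[a_n^{\ne}]\beta_n$ ($n\ge0$) list the formulas
of this form in $\Gamma\setminus\Delta$.
Suppose that each $\Delta_{a_i}\to\beta_i$ fails at a point $x_i$ of a model
$\A_i$.
Take the disjoint union of these models and a new point $r$, ordered as
$r<\A_1<\dots<\A_n$.
Make $p$ true at $r$ iff $p\in\Delta$, give $r$ an $a$-loop iff
$\ell(a)\in\Delta$, and add an $a_i$-edge $(r,x_i)$ for each $i$.

By locality, $x_i$ still satisfies $\Delta_{a_i}\land\lnot\beta_i$.
So at $r$ every $[a^{\ne}]\beta\in\Delta$ is true and every
$[a_i^{\ne}]\beta_i$ is false.
The members of $\Gamma$ true at $r$ are therefore exactly those of $\Delta$,
and $\kappa_{\Delta}$ fails at $r$. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}, $\Longrightarrow$, assuming
Prop.~\ref{prop:closed}]
Let $\varphi$ be valid, and take a closed $\Gamma$ with
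$\varphi\in\Bool(\Gamma)$.
Let $\gamma$ be the conjunction of all valid clauses $\kappa_{\Delta}$.
By the conjunctive normal form, any $\chi\in\Bool(\Gamma)$ is provably
equivalent to a conjunction of clauses.
If $\chi$ is valid, then so are these clauses, by soundness. Hence
\begin{equation}\label{eq:strongest}
  \vdash\gamma\to\chi \qquad\text{for every valid }\chi\in\Bool(\Gamma).
\end{equation}
In particular $\vdash\gamma\to\varphi$, and it remains to derive $\gamma$.

Let $t$ be the sum of $\F?$ and all term variables occurring in $\Gamma$, and
let $\Box:=[(t^{\ne})^{+}]$.
We have $\vdash\Box\gamma\to[t^{\ne}]\gamma$, so the axiom for $(s+u)^{\ne}$
gives $\vdash\Box\gamma\to[a^{\ne}]\gamma$ for each of these variables $a$.

Consider a valid clause $\kappa_{\Delta}$, and take
$[a^{\ne}]\beta\in\Gamma\setminus\Delta$ from Lem.~\ref{lem:root}.
The valid formula $\Delta_a\to\beta$ lies in $\Bool(\Gamma)$, because $\Gamma$
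is closed.
Thus $\vdash\gamma\to(\Delta_a\to\beta)$ by \eqref{eq:strongest}, and normality
yields
\[
  \vdash[a^{\ne}]\gamma\to\Bigl(\bigwedge\Delta\to[a^{\ne}]\beta\Bigr).
\]
Hence $\vdash\Box\gamma\to\kappa_{\Delta}$.
As this holds for every conjunct of $\gamma$, we obtain
$\vdash\Box\gamma\to\gamma$.
Now (Nec) gives $\vdash\Box(\Box\gamma\to\gamma)$, (L\"ob) gives
$\vdash\Box\gamma$, and so $\vdash\gamma$. \qed
\end{proof}

\subsection*{Example: deriving that iteration terminates}
Let $s:=a^{\ne}$ and $e:=[s]\F$.
The valid formula $\varphi:=[s^{+}]\lnot e\to e$ says that, if an $s$-step is
possible, then some $s$-path reaches a point where none is.
Put $f:=[s](\lnot e\land[s^{+}]\lnot e)$, so that $f\equiv[s^{+}]\lnot e$.
Then $\varphi\equiv f\to e$, and $\Gamma=\{e,f\}$ is closed, its bodies being
$\F$ and, up to $\equiv$, $\lnot e\land f$.
The valid clauses are $e\to f$ and $f\to e$.
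The first follows from normality alone.
For the second, the tautology $\gamma\to(\lnot e\land f\to\F)$ gives
$\vdash[s]\gamma\to(f\to e)$.
Hence $\vdash[s^{+}]\gamma\to\gamma$, and (L\"ob) yields $\gamma$ and
$\varphi$.

\section{Construction of Closed Sets}\label{sec:closed}
We now prove Prop.~\ref{prop:closed}. We begin by restating the axioms in terms
of $\ell$. From (Loop) and (Split), we have
\begin{equation}\label{eq:split}
  [t^{=}]\psi\;\equiv\;\ell(t)\to\psi, \qquad\quad
  [t]\psi\;\equiv\;(\ell(t)\to\psi)\land[t^{\ne}]\psi .
\end{equation}

\begin{lemma}\label{lem:table}
The equivalences in the two middle columns below hold for all $\psi$.
(The last column is for Def.~\ref{def:C}.)
\[
\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{5pt}
\begin{array}{c|c|c||c}
  t & \ell(t)\equiv{} & [t^{\ne}]\psi\equiv{} & C(t,\psi):={}\\ \hline
  a & \ell(a) & [a^{\ne}]\psi & \{\ell(a),\,[a^{\ne}]\psi\}\\
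  su & \ell(s)\land\ell(u) & [s^{\ne}][u]\psi\land(\ell(s)\to[u^{\ne}]\psi)
     & C(s,[u]\psi)\cup C(u,\psi)\\
  s+u & \ell(s)\lor\ell(u) & [s^{\ne}]\psi\land[u^{\ne}]\psi
     & C(s,\psi)\cup C(u,\psi)\\
  s^{+} & \ell(s) & [s^{\ne}](\psi\land[t^{\ne}]\psi)
     & C(s,\psi\land[t^{\ne}]\psi)\\
  s^{\ad} & \lnot\ell(s)\land[s^{\ne}]\F & \T & C(s,\F)\\
  s^{=} & \ell(s) & \T & C(s,\psi)\\
  s^{\ne} & \F & [s^{\ne}]\psi & C(s,\psi)\\
  \rho? & \rho & \T & C(\rho)
\end{array}
\]
\end{lemma}
\begin{proof}
The first row is trivial. For each other entry, we apply the axiom in the
corresponding cell of Fig.~\ref{fig:axioms}.

\pcase{For $\ell(t)$}
By \eqref{eq:split}, $\lnot\ell(t)\equiv[t^{=}]\F$. The axioms turn $[t^{=}]\F$
into
\begin{align*}
  [s^{=}][u^{=}]\F &\equiv \ell(s)\to\lnot\ell(u) && \text{for }t=su,\\
  [s^{=}]\F\land[u^{=}]\F &\equiv \lnot\ell(s)\land\lnot\ell(u)
     && \text{for }t=s+u,\\
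  [s^{\ad}]\F\equiv\lnot[s]\F &\equiv \lnot(\lnot\ell(s)\land[s^{\ne}]\F)
     && \text{for }t=s^{\ad}\text{, using ($\ad$) and \eqref{eq:split}}.
\end{align*}
For $t=s^{+},s^{=},s^{\ne},\rho?$ they give $\lnot\ell(s)$, $\lnot\ell(s)$,
$\T$, $\lnot\rho$, respectively.

\pcase{For $[t^{\ne}]\psi$}
Two rows are not immediate. For $t=su$, the axiom gives
\[
  [t^{\ne}]\psi\;\equiv\;
  [s^{\ne}]([u^{=}]\psi\land[u^{\ne}]\psi)\land[s^{=}][u^{\ne}]\psi,
\]
and we apply \eqref{eq:split} to both conjuncts. For $t=s^{+}$, we use the
axiom twice:
\[
  [t^{\ne}]\psi\;\equiv\;[(s^{\ne})^{+}]\psi
  \;\equiv\;[s^{\ne}](\psi\land[(s^{\ne})^{+}]\psi)
  \;\equiv\;[s^{\ne}](\psi\land[t^{\ne}]\psi).
\]
This accounts for all entries. \qed
\end{proof}

\begin{definition}\label{def:C}
The finite sets $C(\varphi)$ and $C(t,\psi)$ of elementary formulas are given
by the last column above and by
\begin{align*}
  C(p)&:=\{p\}, & C(\varphi\to\psi)&:=C(\varphi)\cup C(\psi),\\
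  C(\F)&:=\emptyset, & C([t]\psi)&:=C(t,\psi)\cup C(\psi).
\end{align*}
\end{definition}
This is a structural recursion on the first argument. The second argument is
only a parameter, so its growth does not affect termination.

\begin{lemma}\label{lem:closed}
For all formulas $\varphi,\psi$ and terms $t$, the following hold.
\begin{enumerate}
  \item\label{it:fml} If $\Gamma=C(\varphi)$, then $\varphi\in\Bool(\Gamma)$
        and $\body(\Gamma)\subseteq\Bool(\Gamma)$.
  \item\label{it:term} If $\Gamma=C(t,\psi)$, then
        $\ell(t),[t^{\ne}]\psi\in\Bool(\Gamma)$ and
        $\body(\Gamma)\subseteq\Bool(\Gamma\cup\{\psi\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By simultaneous induction on $\varphi$ and $t$, for all $\psi$ at once.
Note that, by \eqref{eq:split}, statement \ref{it:term} for $t$ implies
\begin{equation}\label{eq:box}
  [t]\psi\in\Bool(C(t,\psi)\cup\{\psi\}).
\end{equation}

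\pcase{For \ref{it:fml}}
The cases of $p$ and $\F$ are trivial, and that of $\to$ is immediate from IH.
Let $\varphi=[t]\psi$.
By IH for $\psi$, the set $\Bool(\Gamma)$ contains $\psi$ and the bodies of
$C(\psi)$.
It therefore includes $\Bool(C(t,\psi)\cup\{\psi\})$, which contains $\varphi$
and the bodies of $C(t,\psi)$, by IH for $t$ and \eqref{eq:box}.

\pcase{For \ref{it:term}}
The case $t=a$ holds by definition.
In every other row of the table, both middle entries are Boolean combinations
of formulas that IH, applied to the recursive calls in the last column, places
in $\Bool(\Gamma)$.
Hence $\ell(t),[t^{\ne}]\psi\in\Bool(\Gamma)$.

As for the bodies, the case $t=\rho?$ is IH for $\rho$.
In the remaining cases it suffices, by IH, that the parameter of each recursive
call lies in $\Bool(\Gamma\cup\{\psi\})$.
This is clear for the parameters $\psi$ and $\F$.
For $[u]\psi$, in the row $su$, it is \eqref{eq:box} for $u$.
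For $\psi\land[t^{\ne}]\psi$, in the row $s^{+}$, it follows from
$[t^{\ne}]\psi\in\Bool(\Gamma)$, which we have just shown. \qed
\end{proof}

Statement \ref{it:fml} gives Prop.~\ref{prop:closed}, so the proof of
Thm.~\ref{thm:main} is finished.

\subsection*{Remark on the induction axiom}
We never appealed to the induction axiom
$[t]\varphi\land[t^{+}](\varphi\to[t]\varphi)\to[t^{+}]\varphi$.
The proof thus establishes a little more than was stated.
\begin{corollary}\label{cor:ind}
Thm.~\ref{thm:main} remains true when \textup{(PDL)} is replaced by the
instances of propositional tautologies and the five basic laws of
\S\ref{sec:system}.
Moreover, each valid formula has a derivation with a single instance of
\textup{(L\"ob)}.
\end{corollary}

\section{Completeness on Strings}\label{sec:strings}
The ordinary (match-)language equivalence of REwLA is captured in
\cite{Nakamura} by a subclass $\Str$ of $\Lin$.
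A model belongs to $\Str$ if each pair of consecutive points is an $a$-edge for
exactly one $a$ and there are no other edges; the sets $p^{\A}$ are arbitrary.
Let $\vdash_{\mathrm{st}}$ denote derivability with Nakamura's three further
axioms, where $a,b$ are distinct term variables:
\[
  \text{(Irr)}\ \ \ell(a)\leftrightarrow\F \qquad
  \text{(Det-1)}\ \ \langle a\rangle\varphi\to[a]\varphi \qquad
  \text{(Det-2)}\ \ \langle a\rangle\varphi\to[b]\psi
\]

\begin{theorem}[{\cite[Thm.~7.2]{Nakamura}}]\label{thm:st}
Every \Logic\ formula $\varphi$ satisfies
\[
  \Str\models\varphi \quad\iff\quad {}\vdash_{\mathrm{st}}\varphi .
\]
\end{theorem}
\begin{proof}
The new axioms are sound, since a point of a model in $\Str$ has no loop and at
most one outgoing edge, with a unique label.

For completeness, we follow \S\ref{sec:reduction}, now reading ``valid'' as
valid on $\Str$.
The only step to redo is $\vdash_{\mathrm{st}}\Box\gamma\to\kappa_{\Delta}$ for
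a valid clause $\kappa_{\Delta}$.
By (Irr) and \eqref{eq:split}, $[a^{\ne}]\psi$ and $[a]\psi$ are now provably
equivalent.
List the $[a_i^{\ne}]\beta_i\in\Gamma\setminus\Delta$ ($1\le i\le n$) as in
Lem.~\ref{lem:root}.

\pcase{Case $\ell(a)\in\Delta$ for some $a$, or $a_i\ne a_j$ for some $i,j$}
Then $\kappa_{\Delta}$ itself follows from (Irr), or from the instance
$\langle a_i\rangle\lnot\beta_i\to[a_j]\beta_j$ of (Det-2).

\pcase{Otherwise}
We have $n\ge1$, for if $n=0$, a single point without edges, satisfying just
the variables $p\in\Delta$, would refute $\kappa_{\Delta}$.
Let $a$ be the common value of the $a_i$.
We claim that $\Delta_a\to\bigvee_i\beta_i$ is valid.
If it fails at a point $x$ of a model in $\Str$, replace the points before $x$
by one new point $r$, with an $a$-edge to $x$ and with $p$ true at $r$ iff
$p\in\Delta$.
The result is in $\Str$, and by locality $\kappa_{\Delta}$ fails at $r$, a
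contradiction.
By the claim, \eqref{eq:strongest}, and normality,
\[
  \vdash_{\mathrm{st}}\Box\gamma\to
     \Bigl(\bigwedge\Delta\to[a]\bigvee\nolimits_i\beta_i\Bigr).
\]
Finally, (Det-1) gives $[a]\beta_i\lor[a]\lnot\beta_i$ for each $i$, and
normality gives
$[a]\bigvee_i\beta_i\land\bigwedge_{i\ge2}[a]\lnot\beta_i\to[a]\beta_1$.
Hence $\vdash_{\mathrm{st}}[a]\bigvee_i\beta_i\to\bigvee_i[a]\beta_i$, and so
$\vdash_{\mathrm{st}}\Box\gamma\to\kappa_{\Delta}$. \qed
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}
Both completeness theorems for \Logic\ follow from a finite closed set
(Lem.~\ref{lem:closed}), the addition of a root, and one instance of L\"ob's
axiom.
Two questions raised in \cite{Nakamura} are not settled by this argument.
With lookbehind, a new root can change the truth values at old points, so
locality is lost.
For pure PDL on $\Lin$, the operator $s^{\ne}$ is missing, and both our
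elementary formulas and (L\"ob) depend on it.

\appendix
\section{Appendix to \S\ref{sec:system}: Soundness}\label{app:sound}
\begin{proof}[of Thm.~\ref{thm:main}, $\Longleftarrow$]
Fix a model. Both rules preserve truth at all of its points, so we check the
axioms.

\pcase{For (PDL)}
A substitution instance of a PDL formula $\theta$ has the value that $\theta$
takes in the Kripke structure on the same points in which each variable denotes
the value of its substitute.

\pcase{For the axioms written with $\approx$}
In each of them the two sides denote the same relation.
This is immediate from the definitions, except in the rows $su$ and $s^{+}$.
There we use that terms denote subrelations of $\le$, and that a chain
$x_0\le\dots\le x_n$ has $x_0=x_n$ iff all its steps are loops.
With $n=2$, this gives both axioms for $su$.
With arbitrary $n\ge1$, it gives
$\llbracket(s^{+})^{=}\rrbracket=\llbracket s^{=}\rrbracket$ and
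$\llbracket(s^{\ne})^{+}\rrbracket\subseteq\llbracket(s^{+})^{\ne}\rrbracket$.
For the reverse inclusion, delete the loops from an $s$-path with distinct
endpoints; at least one step remains.

\pcase{For (L\"ob)}
The relation $R=\llbracket(t^{\ne})^{+}\rrbracket$ is transitive and contained
in $<$.
If the conclusion of (L\"ob) fails at $x$, let $y$ be the greatest
$R$-successor of $x$ at which $\varphi$ fails.
Then $\varphi$ holds at all $R$-successors of $y$.
So $[(t^{\ne})^{+}]\varphi\to\varphi$ fails at $y$, and the premise of (L\"ob)
fails at $x$. \qed
\end{proof}

\end{document}
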